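\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{question}[lemma]{Question}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{notation}[lemma]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\m}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
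\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\defi}[1]{\textsf{#1}}

\title{Supports, local cohomology, and nonstandard graded Betti numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brown and Erman bounded the degrees of the syzygies of a module over a nonstandard $\Z$-graded polynomial ring in terms of its Koszul regularity and its depth. We prove a stronger bound, which sees the support of the module through its initial complex, and we show that it is optimal for every support. In fact, we find all relations between the top degrees of the Tor modules and the top degrees of the local cohomology modules. We do this for arbitrary graded modules with any prescribed support, and for finitely generated modules whose support is unrestricted or lies in a given union of coordinate subspaces. We also give a cohomological condition that is equivalent to the Brown--Erman bound, locate both edges of the Betti tables of high truncations, and sharpen bounds on Betti numbers over Cox rings.
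\end{abstract}

\maketitle

\section{Introduction}

This paper aims to determine exactly how local cohomology constrains the degrees of syzygies over a polynomial ring with a nonstandard $\Z$-grading. Two questions guide us.

\begin{question}\label{q1}
Suppose we know where the local cohomology of a module vanishes, and we know a subvariety of weighted projective space on which the module is supported. What are the best possible bounds on the degrees of its syzygies?
\end{question}

\begin{question}\label{q2}
Can a bound on the degrees of the syzygies that follows the shape of the Koszul complex be \emph{characterized} by cohomological vanishing?
\end{question}

For the standard grading, the basic result on both questions is the theorem of Eisenbud--Goto \cite{EG} that Betti numbers and local cohomology define the same regularity. For other weights, Benson's regularity \cite{benson} still computes the number of rows of the Betti table \cite{DS,symonds}; see \cite{KWZ,WY} for generalizations. Bounds that follow the weights from one column to the next are more delicate. To state the known ones, we fix some notation.

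\begin{notation}
Let $k$ be a field and $S=k[x_0,\dots,x_n]$, where $\deg x_v=d_v$ and $1\le d_0\le\dots\le d_n$. Set $N=n+1$ and $\m=(x_0,\dots,x_n)$. For $J\subseteq\{0,\dots,n\}$, write $\overline J$ for the complement, $x_J=\prod_{v\in J}x_v$, and $d_J=\deg x_J$. Let $w^s(J)$ and $w_s(J)$ be the sums of the $s$ largest and the $s$ smallest of the degrees $d_v$ with $v\in J$. We omit $J$ when $J=\{0,\dots,n\}$, and we put $w=w^N$ and $w^{-1}=-1$.

Modules are graded, but they are finitely generated only when we say so. We write $\beta_{i,j}(M)=\dim_k\Tor_i^S(M,k)_j$ and
\[
t_i(M)=\sup\{j:\beta_{i,j}(M)\ne0\},\qquad a_p(M)=\sup\{j:H^p_\m(M)_j\ne0\},
\]
with $\sup\emptyset=-\infty$. The depth of $M$ is the least $p$ such that $H^p_\m(M)\neq 0$.
\end{notation}

Brown and Erman call $M$ \defi{Koszul $r$-regular} if $a_p(M)<r-w^{p-1}$ for all $p$. Their main theorem \cite[Theorem 1.6]{BE} says that a finitely generated Koszul $r$-regular module of depth $\delta\ge1$ satisfies\footnote{The statement in \cite{BE} also allows $\delta=0$, but that case must be excluded; see Remark~\ref{rmk:depth0}.}
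\begin{equation}\label{eq:BE}
\beta_{i,j}(M)=0\quad\text{for } j\ge r+w^{i+\delta}-w^{\delta-1}.
\end{equation}
The earlier work of Botbol--Chardin \cite[\S3.1]{BC} on arbitrary gradings (see also \cite{schenzel}) yields
\begin{equation}\label{eq:BC}
t_i(M)\le\max_p\{a_p(M)+w^{p+i}\},
\end{equation}
from which \eqref{eq:BE} can also be deduced. To our knowledge, these remain the best general bounds of their kind; see \cite{BCS} for a recent use of Koszul regularity. Neither takes the support of $M$ into account. We do so by means of a simplicial complex.

\begin{defn}
Order the monomials of $S$ by degree and then reverse lexicographically, with $x_0$ as the last variable. The \defi{initial complex} \cite{KS} of a proper homogeneous ideal $\fa$ is the set $\Delta=\Delta(\fa)$ of all $\sigma\subseteq\{0,\dots,n\}$ such that no power of $x_\sigma$ lies in $\operatorname{in}(\fa)$. It depends only on $\sqrt{\fa}$. We define
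\[
w_\Delta^{p,i}=\max\{d_\sigma+w^i(\overline\sigma):\sigma\in\Delta,\ |\sigma|=p\}.
\]
Equivalently, $w^{p,i}_\Delta$ is the largest $d_J$ such that $|J|=p+i$ and $J$ contains a face with $p$ elements. It is $-\infty$ if there is no such $J$. A module is \defi{supported on $V(\fa)$} if each of its elements is killed by a power of $\fa$.
\end{defn}

Our main result answers Question~\ref{q1}.

\begin{thm}\label{thm:main}
Let $\fa\subsetneq S$ be a homogeneous ideal and $\Delta=\Delta(\fa)$.
\begin{enumerate}
\item[(a)] Every module $M$ supported on $V(\fa)$ satisfies
\[
t_i(M)\le\max_p\{a_p(M)+w_\Delta^{p,i}\},
\]
where terms with $w^{p,i}_\Delta=-\infty$ are omitted. In particular, if $M$ is Koszul $r$-regular of depth $\delta\ge1$, then
\[
\beta_{i,j}(M)=0\quad\text{for } j\ge r+w_\Delta^{\delta,i}-w^{\delta-1}.
\]
\item[(b)] Whenever $w^{p,i}_\Delta$ is finite, there is a module $M$ supported on $V(\fa)$ such that $H^q_\m(M)=0$ for $q\ne p$ and $t_i(M)=a_p(M)+w_\Delta^{p,i}\in\Z$. Thus neither bound in \emph{(a)} can be improved, for any $\fa$.
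\end{enumerate}
\end{thm}

Since $w^{p,i}_\Delta\le w^{p+i}$, with equality for $\fa=0$, part (a) contains both \eqref{eq:BE} and \eqref{eq:BC}. It does not follow from them by Gr\"obner degeneration, which can increase the numbers $a_p$. Here only the support is degenerated, and the local cohomology is that of $M$ itself. Geometrically, the faces of $\Delta$ record how far flags of subvarieties of $V(\fa)$ reach into the loci where the variables of low degree vanish (Lemma~\ref{lem:flag}). The gain over \eqref{eq:BE} can be arbitrarily large, even for curves (Example~\ref{ex:curve}).

The numbers $t_i$ and $a_p$ satisfy further inequalities, and we can list all of them.

\begin{thm}\label{thm:class}
Let $\fa$ and $\Delta$ be as above, and let $t_0,\dots,t_N,a_0,\dots,a_N\in\Z\cup\{-\infty\}$. There is a module $M$ supported on $V(\fa)$ with $t_i(M)=t_i$ and $a_p(M)=a_p$ for all $i$ and $p$ if and only if the following hold.
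\begin{enumerate}
\item If $a_p\ne-\infty$, then $\Delta$ has a face with $p$ elements, and $t_{N-p}\ge a_p+w$.
\item If $t_i\ne-\infty$, then there are $\sigma\in\Delta$ and $F\subseteq\overline\sigma$ with $|\sigma|+|F|=N-i$ such that
\[
a_{|\sigma|}+w\ge t_i+d_F\qquad\text{and}\qquad t_{i+s}\ge t_i+w^s(F)\ \text{ for }1\le s\le|F|.
\]
\end{enumerate}
If $\fa$ is a monomial ideal, for instance $\fa=0$, then $M$ can be chosen finitely generated if and only if, in addition,
\begin{enumerate}
\item[(3)] $t_{i-1}\ne-\infty$ whenever $i\ge1$ and $t_i\ne-\infty$.
\end{enumerate}
\end{thm}

For a general ideal $\fa$, the modules that we construct for Theorems~\ref{thm:main}(b) and~\ref{thm:class} are not finitely generated. We do not settle the finitely generated version for such $\fa$. It runs into the existence problem for small Cohen--Macaulay modules; see Remark~\ref{rmk:small}.

We turn to Question~\ref{q2}. The bound \eqref{eq:BE} does not imply Koszul $r$-regularity \cite[Example 2.4]{BE}. To obtain an equivalence, let $M^{(c)}$ be the Koszul complex of $x_0,\dots,x_{c-1}$ on $M$, which is the derived restriction of $M$ to the cone over $\PP(d_c,\dots,d_n)$. Define $a_q(M^{(c)})$ using local hypercohomology.

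\begin{thm}\label{thm:iff}
For every module $M$ and every $\delta$ with $0\le\delta\le\min\{\depth M,N\}$,
\[
\max_{0\le i\le N-\delta}\{t_i(M)-w^{i+\delta}\}=\max_{0\le c\le N-\delta}a_\delta(M^{(c)}).
\]
Hence \eqref{eq:BE} holds if and only if $H^\delta_\m(M^{(c)})_j=0$ for all $c$ and all $j\ge r-w^{\delta-1}$.
\end{thm}

So one keeps just one of the conditions that define Koszul regularity, but imposes it on each restriction. This is close in spirit to the computation of regularity from an almost regular sequence, due to Aramova--Herzog \cite{AH} and extended to forms of unequal degrees in \cite[Theorem 2.2]{mcginnis}. We use the same exact sequences, but assume nothing about how the variables act on $M$.

Theorem~\ref{thm:main} also sharpens the two applications in \cite{BE}. For defining equations, \cite[Corollary 1.7]{BE} gives the bound $r+d_{n-1}+d_n$, and we obtain:

\begin{cor}\label{cor:eq}
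Let $X\subseteq\PP(d_0,\dots,d_n)$ be a closed subvariety on which $x_0,\dots,x_b$ have no common zero. Then $I_X$ is generated in degrees at most
\[
d_n+\max_{1\le p\le b+1}\{a_p(S/I_X)+d_b+d_{b-1}+\dots+d_{b-p+1}\}.
\]
If $S/I_X$ is Koszul $r$-regular, this number is less than $r+d_b+d_n$.
\end{cor}

For high truncations, \cite[Corollary 1.8]{BE} confines the $i$th syzygies to the degrees $w_i\le j<w^{i+1}$; see also \cite{DM} for truncations of $S$. We find the exact range for every finitely generated module.

\begin{cor}\label{cor:trunc}
Let $M$ be finitely generated of positive dimension. Let $g$ and $b$ be the least indices such that $0:_M(x_0,\dots,x_g)$ and $M/(x_0,\dots,x_b)M$, respectively, have finite length. For $r\gg0$, we have $\beta_{i,j}(M_{\ge r}(r))\ne0$ only if $i\le n$ and
\[
w_{i+1}-d_{\min\{g,i\}}\ \le\ j\ \le\ w^i+d_{\min\{b,n-i\}}-1.
\]
Each of the two bounds is attained, for all $0\le i\le n$ at once, along an infinite arithmetic progression of values of $r$.
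\end{cor}

\begin{example}\label{ex:curve}
Let $S=k[x_0,x_1,y_1,\dots,y_m]$, with $\deg x_v=1$ and $\deg y_v=e$. Choose forms $f,h\in k[x_0,x_1]_e$, and let $\fa$ be generated by the $2\times2$ minors of
\[
\begin{pmatrix}f&y_1&\cdots&y_{m-1}&y_m\\ y_1&y_2&\cdots&y_m&h\end{pmatrix}.
\]
Modulo $(x_0,x_1)$, these minors generate $(y_1,\dots,y_m)^2$. So $\fa$ defines a curve, $\Delta$ is the simplex on $\{0,1\}$, and the Eagon--Northcott complex resolves $S/\fa$. Thus $S/\fa$ is Cohen--Macaulay, with $a_2=e-2$ and $t_i=(i+1)e$ for $1\le i\le m$. Theorem~\ref{thm:main} gives $t_i\le(i+1)e$, the exact value. For $i\le m-2$, the bounds \eqref{eq:BE} and \eqref{eq:BC} give only $t_i\le(i+3)e-2$.
\end{example}

The key step in our proof works for multigradings as well. In \S\ref{sec:toric}, we use it to strengthen the toric theorem of \cite{BE}.

\section{Background}

\subsection{Koszul and \v Cech complexes}
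Throughout, $\Hom$ and $\Ext$ are the graded versions, $L^*$ is the graded $k$-dual of $L$, and $E=S^*$. We write $[c,n]=\{c,\dots,n\}$.

Let $K$ be the Koszul complex on the variables, with differential $\partial$ and basis elements $e_J$ of degree $d_J$ in cohomological degree $-|J|$. If $\cF$ is a family of sets closed under taking subsets, then the $e_J$ with $J\in\cF$ span a subcomplex $K_\cF$. Let $\cC$ be the \v Cech complex, with $\cC^p=\bigoplus_{|\sigma|=p}S_{x_\sigma}$. Then $\RG_\m=\cC\otimes-$, and there is a projection $\cC\to S$. As $S_{x_\sigma}\otimes K$ is contractible for $\sigma\ne\emptyset$, the projection induces an isomorphism
\begin{equation}\label{eq:tor}
H^{-i}_\m(M\otimes K)\cong\Tor_i^S(M,k).
\end{equation}
In particular, $a_{-i}(M^{(N)})=t_i(M)$.

\begin{lemma}\label{lem:les}
For $0\le c\le n$ and $q\in\Z$, we have
\[
a_{q+1}(M^{(c)})+d_c\ \le\ a_q(M^{(c+1)})\ \le\ \max\{a_q(M^{(c)}),\ a_{q+1}(M^{(c)})+d_c\}.
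\]
Consequently, $a_q(M^{(c)})+w^{N-c}\le t_{N-c-q}(M)$ for $0\le c\le N$.
\end{lemma}

\begin{proof}
There is an exact sequence
\[
H^q_\m(M^{(c)})\to H^q_\m(M^{(c+1)})\to H^{q+1}_\m(M^{(c)})(-d_c)\xrightarrow{\pm x_c}H^{q+1}_\m(M^{(c)}).
\]
It gives the right inequality. It also gives the left one, since a nonzero element of a local cohomology module has a nonzero multiple, by a power of $x_c$, that is killed by $x_c$. Iterating the left inequality proves the last claim.
\end{proof}

\subsection{Initial complexes}
The largest size of a face of $\Delta(\fa)$ is $\dim S/\fa$. In our order, a homogeneous $f\notin(x_0,\dots,x_{c-1})$ keeps its initial term when $x_0,\dots,x_{c-1}$ are set to zero. Therefore
\begin{equation}\label{eq:revlex}
\sigma\in\Delta(\fa)\iff\sigma\in\Delta(\fa+(x_0,\dots,x_{c-1}))\qquad\text{for }\sigma\subseteq[c,n].
\end{equation}

\begin{lemma}\label{lem:flag}
Let $\sigma=\{s_1>\dots>s_p\}\in\Delta(\fa)$. There are homogeneous primes $\m=\fp_0\supset\fp_1\supset\dots\supset\fp_p\supseteq\fa$ such that $\dim S/\fp_j=j$ and, for $j\ge1$, we have $x_v\in\fp_j$ for all $v<s_j$.
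\end{lemma}

\begin{proof}
We induct on $p$, the case $p=0$ being trivial. Put $s=s_p$ and $\fb=\fa+(x_0,\dots,x_{s-1})$, so that $\sigma\in\Delta(\fb)$ by \eqref{eq:revlex}. Some minimal prime $\fq$ of $\fb$ has $\sigma\in\Delta(\fq)$. Otherwise, each would contain a form whose initial monomial is supported in $\sigma$, and a power of the product of these forms would lie in $\fb$.

Now $x_s\notin\fq$, and $\sigma\setminus\{s\}\in\Delta(\fq+(x_s))$ by \eqref{eq:revlex}. Induction gives $\fp_0\supset\dots\supset\fp_{p-1}\supseteq\fq+(x_s)$. Take $\fp_p$ to be the next member of a saturated chain of homogeneous primes descending from $\fp_{p-1}$ to $\fq$.
\end{proof}

\subsection{Big Cohen--Macaulay modules along a flag}
This subsection is needed only in \S\ref{sec:sharp}. We use the following theorem of Hochster and Huneke.

\begin{thm}[{\cite[\S4 and Theorem 5.15]{HH}}]\label{thm:HH}
Let $R$ be an $\mathbb N$-graded domain, finitely generated over a field $R_0=k$ of positive characteristic. There is an $\mathbb N$-graded integral extension domain $R^{+\mathrm{gr}}$ of $R$ into which every $\mathbb N$-graded integral extension domain embeds as a graded $R$-algebra. Its degree $0$ part is an algebraic closure of $k$, and every homogeneous system of parameters of $R$ is a regular sequence on it.
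\end{thm}

We pass to characteristic zero with ultraproducts, a method developed in \cite{AS}.

\begin{lemma}\label{lem:big}
Let $k$ be any field, and let $\m=\fp_0\supset\dots\supset\fp_p$ be homogeneous primes of $S$ with $\dim S/\fp_j=j$. There are maps of graded $S$-modules $B_p\to\dots\to B_0$, bijective in degree $0$, such that
\[
(B_j)_{<0}=0,\qquad (B_j)_0\ne0,\qquad \fp_jB_j=0,\qquad \Tor^S_l(B_j,k)=0\ \text{ for } l>N-j.
\]
\end{lemma}

\begin{proof}
In positive characteristic, take $B_j=(S/\fp_j)^{+\mathrm{gr}}$. The ideal $\m$ contains a $B_j$-regular sequence of length $j$, which gives the vanishing of Koszul homology. The quotient of $B_j$ by a homogeneous prime lying over $\fp_{j-1}$ embeds in $B_{j-1}$. In degree $0$, the resulting map is a $k$-embedding between algebraic closures of $k$, so it is bijective.

In characteristic zero, choose a finitely generated subring $\Lambda\subset k$ such that each $\fp_j$ is generated by $\fp_j'=\fp_j\cap\Lambda[x]$. By generic freeness, we may assume that the domains $\Lambda[x]/\fp'_j$ are free over $\Lambda$. Let $\mathfrak n$ be a maximal ideal of $\Lambda$, and let $\kappa$ be its residue field, which is finite. The fiber $\kappa[x]/\fp_j'\kappa[x]$ has the same Hilbert function as $S/\fp_j$. None of its components has dimension less than that of the generic fiber, so they all have dimension $j$. Starting from $\fq_0=(x_0,\dots,x_n)$, choose minimal primes $\fq_j\subset\fq_{j-1}$ of $\fp_j'\kappa[x]$. Let $B_{j,\mathfrak n}$ be the modules that the first paragraph attaches to this chain.

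Since $\Lambda$ is a Jacobson domain, some ultrafilter on its set of maximal ideals contains $\{\mathfrak n:\lambda\notin\mathfrak n\}$ for every $\lambda\ne0$. Form the ultraproduct of the $B_{j,\mathfrak n}$ in each degree separately. The result is a graded $\Lambda[x]$-module, killed by $\fp'_j$, on which each nonzero $\lambda\in\Lambda$ acts bijectively. Ultraproducts are exact and commute with finite direct sums, so they commute with Koszul homology. Thus all the required properties persist. Finally, tensor with $k$ over the fraction field of $\Lambda$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main}(a) and \ref{thm:iff}}\label{sec:bound}

Theorem~\ref{thm:main}(a) will follow from a more precise estimate for each Betti number.

\begin{thm}\label{thm:tech}
Let $M$ be supported on $V(\fa)$, and let $\Delta=\Delta(\fa)$. Then
\[
\beta_{i,j}(M)\le\sum_J\dim_kH_\m^{|J|-i}(M)_{j-d_J},
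\]
where $J$ runs over the subsets of $\{0,\dots,n\}$ such that
\begin{enumerate}
\item[(i)] $J$ contains a face of $\Delta$ with $|J|-i$ elements, and
\item[(ii)] $t_{i+s}(M)\ge j+w^s(\overline J)$ for $0\le s\le|\overline J|$.
\end{enumerate}
\end{thm}

Here is the idea. Filtering $K$ in \eqref{eq:tor} gives this inequality with no conditions on $J$; that is the argument behind \eqref{eq:BC}. Under \eqref{eq:tor}, a Koszul cycle $\xi$ corresponds to the \v Cech--Koszul cycle with components $\pm e_\sigma\wedge\xi/x_\sigma$. If only the faces $\sigma\in\Delta$ occurred, we would get (i). To discard the other components, we complete the \v Cech complex in the direction of the monomial order. This leaves its cohomology unchanged, but it inverts an element of $\fa$ in each term indexed by a nonface.

With \S\ref{sec:toric} in mind, we carry out this step in more generality. In the next proposition, $S$ may be graded by any abelian group, with homogeneous variables, and $\Delta$ may be the initial complex of $\fa$ for any monomial order.

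\begin{prop}\label{prop:key}
Let $I\subseteq\{0,\dots,n\}$ and $P=(x_v:v\in I)$. Assume that all graded pieces of $S$ and of $H^{|I|}_P(S)$ are finite dimensional. Fix $i\geq 0$, and set
\[
\cF=\{\sigma\cup U:\ \sigma\in\Delta,\ \sigma\subseteq I,\ U\subseteq\{0,\dots,n\},\ |U|\le i\}.
\]
If $M$ is supported on $V(\fa)$, then the natural map $H_P^{-i}(M\otimes K_\cF)\to\Tor_i^S(M,k)$ is surjective.
\end{prop}

\begin{proof}
In this proof, $\cC$ is the \v Cech complex on the variables indexed by $I$. For each nonface $\tau\subseteq I$, choose a homogeneous $f_\tau\in\fa$ whose initial monomial is supported in $\tau$. Choose integer weights on the variables for which the initial monomial of each $f_\tau$ has larger weight than its other monomials. This is possible for any monomial order and any finite set of polynomials.

For $\sigma\subseteq I$, we define two graded rings. The ring $S'_\sigma$ is obtained from $S_{x_\sigma}$ by inverting $f_\tau$ for all nonfaces $\tau\subseteq\sigma$. The degree $\alpha$ part of $\widehat S_\sigma$ consists of formal sums $\sum c_ux^u$ of Laurent monomials of degree $\alpha$ in $S_{x_\sigma}$, subject to the condition that only finitely many nonzero terms have weight above any given bound. If $\tau\subseteq\sigma$, then $f_\tau$ is a unit of $S_{x_\sigma}$ times $1-h$, where $h$ has degree $0$ and all its terms have negative weight. The geometric series shows that $f_\tau$ is a unit in $\widehat S_\sigma$. So there are ring maps $S_{x_\sigma}\to S'_\sigma\to\widehat S_\sigma$, compatible with enlarging $\sigma$. All three rings equal $S$ when $\sigma=\emptyset$. Using the \v Cech differential, we get maps of complexes
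\[
\cC\to\cC'\to\widehat\cC
\]
that commute with the projections to $S$.

The composite is a quasi-isomorphism. Indeed, $\cC_\alpha$ is the direct sum of its monomial strands $\cC_u$, and $\widehat\cC_\alpha\subseteq\prod_u\cC_u$ is defined by a condition on supports that passes to smaller supports. The only cohomology of $\cC$ is $H^{|I|}_P(S)$, so all but finitely many of these strands are exact. The remaining ones form a common direct summand of $\cC_\alpha$ and $\widehat\cC_\alpha$. In either complementary summand, a cocycle has a primitive with the same support, chosen strand by strand. It follows that there is a morphism $\rho\colon\cC'\to\cC$ in the derived category of graded modules that commutes with the projections to $S$.

Introduce exterior variables $\epsilon_v$ that anticommute with the $e_v$, and write $\cC=\bigoplus_\sigma S_{x_\sigma}\epsilon_\sigma$. The differential of $\cC\otimes K$ is then $\epsilon+\partial$, where $\epsilon=\sum_{v\in I}\epsilon_v$ acts by left multiplication. Consider
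\[
\theta=\prod_{v\in I}\Bigl(1+\frac{\epsilon_ve_v}{x_v}\Bigr)=\sum_{\sigma\subseteq I}\pm\frac{\epsilon_\sigma e_\sigma}{x_\sigma}\ \in\ \cC\otimes K.
\]
Since $\partial(\epsilon_ve_v/x_v)=-\epsilon_v$ and $\epsilon_v^2=0$, we have $\partial\theta=-\epsilon\theta$. So $\theta$ is a cycle.

Let $\xi\in M\otimes K$ be a cycle of homological degree $i$. The image of $\theta\xi$ in $\cC'\otimes M\otimes K$ is a cycle that projects to $\xi$. If $\sigma\notin\Delta$, then $S'_\sigma\otimes M=0$, because $f_\sigma\in\fa$ has been inverted. Hence this cycle lies in $\cC'\otimes M\otimes K_\cF$, and the map $H^{-i}(\cC'\otimes M\otimes K_\cF)\to\Tor_i^S(M,k)$ is onto. Since $\cC$ and $\cC'$ are bounded complexes of flat modules, $\rho$ factors this map through $H^{-i}(\cC\otimes M\otimes K_\cF)=H^{-i}_P(M\otimes K_\cF)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tech}]
Fix $i$ and $j$, and write $H(C)=H^{-i}_\m(M\otimes C)_j$ for a bounded free complex $C$. By \eqref{eq:tor}, we have $\beta_{i,j}(M)=\dim H(K)$. Proposition~\ref{prop:key}, with $I=\{0,\dots,n\}$, shows that $H(K_\cF)\to H(K)$ is onto.

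Let $\cG$ be the family of sets $J$ that violate (ii). It is closed under taking subsets. We claim that $H(K_\cG)=0$. For $0\le c\le N$, call $J$ \emph{bad at $c$} if the set $F=[c,n]\setminus J$ satisfies
\begin{equation}\label{eq:bad}
t_{i+|F|}(M)<j+d_F.
\end{equation}
This depends only on $T=J\cap[c,n]$. Moreover, $J\in\cG$ if and only if $J$ is bad at some $c$. Attach to each $J\in\cG$ the largest such $c$ and the corresponding $T$. This partitions $\cG$ into blocks of the form
\[
\{J'\cup T:J'\subseteq\{0,\dots,c-1\}\}.
\]
Order all subsets by the value of $\sum_{v\in J}2^v$. The blocks are intervals, and $\partial$ decreases this value. So $K_\cG$ has a filtration by subcomplexes with one quotient for each block, namely $K(x_0,\dots,x_{c-1})(-d_T)[|T|]$. The value of $H$ on this quotient is $H^{|T|-i}_\m(M^{(c)})_{j-d_T}$. We have $|T|+|F|=N-c$ and $d_T+d_F=w^{N-c}$. Therefore Lemma~\ref{lem:les} and \eqref{eq:bad} give
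\[
a_{|T|-i}(M^{(c)})\le t_{i+|F|}(M)-d_T-d_F<j-d_T.
\]
This proves the claim.

It follows that $H(K)\to H(K/K_\cG)$ is injective. So the map $H(K_\cF)\to H(K/K_\cG)$ has rank $\beta_{i,j}(M)$. It factors through $H(K_\cF/K_{\cF\cap\cG})$. The complex $K_\cF/K_{\cF\cap\cG}$ has a filtration with quotients $S(-d_J)[|J|]$ for $J\in\cF\setminus\cG$, and $H$ takes the value $H^{|J|-i}_\m(M)_{j-d_J}$ on these. This space vanishes if $|J|<i$. If $|J|\ge i$, then $J\in\cF$ exactly when (i) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
If $\beta_{i,j}(M)\ne0$, then Theorem~\ref{thm:tech} provides a set $J$ satisfying (i) with $j-d_J\le a_p(M)$, where $p=|J|-i$. Since $d_J\le w^{p,i}_\Delta$, the first bound follows.

Now let $p\ge1$, and suppose that $J$ has $p+1+i$ elements and contains a face with $p+1$ elements. The least element of this face is at most $n-p$. Removing it from $J$ shows that
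\[
w^{p+1,i}_\Delta\le w^{p,i}_\Delta+d_{n-p}\le w^{p,i}_\Delta+w^p-w^{p-1}.
\]
So $w^{p,i}_\Delta-w^{p-1}$ is nonincreasing for $p\ge1$. The second bound follows, since $a_p(M)<r-w^{p-1}$ for all $p$ and $a_p(M)=-\infty$ for $p<\delta$.
\end{proof}

\begin{remark}\label{rmk:depth0}
The monotonicity just used can fail at $p=0$, and so can \eqref{eq:BE}. Take $(d_0,d_1)=(1,10)$ and $M=k\oplus\m(1)$. Then $(a_0,a_1,a_2)=(0,-1,-12)$, so $M$ is Koszul $0$-regular of depth $0$. But $\beta_{0,9}(M)\ne0$, although $w^0-w^{-1}=1$. The first bound in Theorem~\ref{thm:main}(a) holds in every depth.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:iff}]
Lemma~\ref{lem:les} gives $a_\delta(M^{(c)})\le t_i(M)-w^{i+\delta}$ for $i=N-c-\delta$. This is one inequality.

For the other, suppose $t_i(M)\ne-\infty$. Starting from $q_N=-i$, use Lemma~\ref{lem:les} to choose $q_c\in\{q_{c+1},q_{c+1}+1\}$ for $c=n,\dots,0$, so that
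\[
a_{q_{c+1}}(M^{(c+1)})\le a_{q_c}(M^{(c)})+(q_c-q_{c+1})d_c.
\]
Then $a_{q_0}(M)\ne-\infty$, so $q_0\ge\delta\ge q_N$. Hence $q_c=\delta$ for some $c$. Exactly $i+\delta$ indices $v\in[c,n]$ satisfy $q_v>q_{v+1}$. Thus $c\le N-i-\delta$ and $t_i(M)\le a_\delta(M^{(c)})+w^{i+\delta}$.
\end{proof}

We end this section with the two corollaries.

\begin{proof}[Proof of Corollary~\ref{cor:eq}]
By \eqref{eq:revlex}, every vertex of $\Delta(I_X)$ is at most $b$. So $w^{p,1}_\Delta\le d_n+d_b+\dots+d_{b-p+1}$ for $p\le b+1$, and $w^{p,1}_\Delta=-\infty$ for larger $p$. Apply Theorem~\ref{thm:main}(a) to $S/I_X$, which has positive depth. The last claim holds because $d_{b-1}+\dots+d_{b-p+1}\le w^{p-1}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:trunc}]
Let $r\gg0$ and $T=M_{\ge r}(r)$. We have $a_0(T)=-\infty$, $a_1(T)\le-1$, and $a_p(T)=a_p(M)-r$ for $p\ge2$. By \eqref{eq:revlex}, every vertex of $\Delta=\Delta(\operatorname{Ann}M)$ is at most $b$. Theorem~\ref{thm:main}(a) therefore gives $t_N(T)=-\infty$ and, for $i\le n$,
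\[
t_i(T)\le w^{1,i}_\Delta-1\le d_b+w^i(\overline{\{b\}})-1=w^i+d_{\min\{b,n-i\}}-1.
\]
Call the last number $j_i$, and note that $w^i\le j_i<w^{i+1}$.

To see that $j_i$ is attained, let $M'$ be the quotient of $M/(x_0,\dots,x_{b-1})M$ by its $\m$-torsion. It is Cohen--Macaulay of dimension one, and multiplication by $x_b$ is injective on it and bijective in high degrees. So $M'_{r-1}\ne0$ for all large $r$ in some residue class modulo $d_b$. For such $r$, put $T'=M'_{\ge r}(r)$. The module $T'/x_bT'$ lives in degrees $0,\dots,d_b-1$ and is nonzero in degree $d_b-1$. It is killed by $x_v$ for $v\le b$, and for degree reasons also for $v>b$. Hence
\[
\Tor_i^S(T',k)\cong\Tor_i^{S/(x_b)}(T'/x_bT',k)
\]
is nonzero in degree $j_i$. Let $L=\ker(M\to M')$. By the upper bound applied to $L$, the module $\Tor_{i-1}^S(L_{\ge r}(r),k)$ vanishes in degrees $\ge w^i$. So $\Tor_i^S(T,k)_{j_i}$ surjects onto $\Tor_i^S(T',k)_{j_i}\neq0$.

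For $i\le g$, the lower bound is $w_i$, and $T\otimes K_i$ vanishes below that degree. Let $i>g$. Filter $T\otimes K$ by the variables $x_{g+1},\dots,x_n$. Then $\Tor^S_i(T,k)$ is built from subquotients of the modules $H_s(x_0,\dots,x_g;T)(-d_U)$, where $U\subseteq[g+1,n]$ and $|U|=i-s$. The Koszul homology with $s=g+1$ is zero, by the definition of $g$. For $s\le g$, these modules live in degrees at least $w_s+d_U\ge w_{i+1}-d_g$.

Finally, $M''=0:_M(x_0,\dots,x_{g-1})$ has infinite length, and $x_g$ is injective on it in high degrees. For all large $r$ in some residue class modulo $d_g$, we can therefore choose $0\ne z\in M''_{r-d_g}$. Consider $x_gz\otimes e_{\{0,\dots,i-1\}}$ if $i\le g$, and $\partial(z\otimes e_{\{0,\dots,i\}})$ if $i>g$. This is a nonzero cycle in $M_{\ge r}\otimes K_i$ of degree $r+w_{i+1}-d_{\min\{g,i\}}$. It is not a boundary there, because $M_{\ge r}\otimes K_{i+1}$ vanishes in degrees below $r+w_{i+1}$.
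\end{proof}

\section{Proofs of Theorems \ref{thm:main}(b) and \ref{thm:class}}\label{sec:sharp}

Both theorems reduce to the construction of one family of modules.

\begin{prop}\label{prop:blocks}
Let $\sigma\in\Delta(\fa)$ and $F\subseteq\overline\sigma$. Put $p=|\sigma|$ and $i=N-p-|F|$. There is a module $M=M(\sigma,F)$ supported on $V(\fa)$ such that
\[
a_p(M)=d_F-w,\qquad t_{i+s}(M)=w^s(F)\ \text{ for }0\le s\le|F|,
\]
and all other $a_q(M)$ and $t_l(M)$ are $-\infty$.
\end{prop}

We build $M$ by successive extensions along a flag of subvarieties, in the manner of the Cohen--Macaulay approximations of Auslander--Buchweitz \cite{AB}. The modules from Lemma~\ref{lem:big} are under control only in degree $0$, so we first need a functor that discards the other degrees. Its ingredients are induced $D$-modules \cite{saito} and Euler operators, whose action on local cohomology is studied in \cite{MZ}.

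\begin{lemma}\label{lem:Phi}
There is an exact functor $\Phi$ from graded $S$-modules to graded $S$-modules with the following properties.
\begin{enumerate}
\item If $W$ is supported on $V(\fa)$, then so is $\Phi W$.
\item $H^q_\m(\Phi W)\cong E\otimes_kH^q_\m(W)_0$, naturally in the bounded complex $W$.
\item If $x_vW=0$ for all $v\in U$, then $\Ext^l_S(S/(x_v:v\in U),\Phi W)=0$ for $l>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D(W)$ be the space of $k$-linear differential operators $S\to W$. Explicitly, $D(W)=\bigoplus_{u\in\mathbb N^N}W\partial^{[u]}$, where $\partial^{[u]}$ is the divided power derivative and has degree $-\deg x^u$. We let $S$ act by \emph{precomposition}, so that
\begin{equation}\label{eq:D}
x_v\cdot(z\,\partial^{[u]})=(x_vz)\,\partial^{[u]}+z\,\partial^{[u-\mathbf e_v]},
\end{equation}
where $\mathbf e_v$ is the $v$th unit vector and the last term is zero if $u_v=0$. The functor $D$ is exact.

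The action of a form $f$ on $D(W)$ differs from postcomposition with $f$ by a commuting operator that lowers $|u|$. So if $f$ is locally nilpotent on $W$, or bijective on $W$, then the same holds on $D(W)$. This proves (1) for $D$. It also shows that $D(W_f)=D(W)_f$, whence $H^q_\m(D(W))\cong D(H^q_\m(W))$. In the situation of (3), formula \eqref{eq:D} shows that $D(W)$, as a module over $k[x_v:v\in U]$, is a direct sum of twists of the graded dual of that ring. So its higher Koszul cohomology on these variables vanishes, which is (3) for $D$.

Let $\mathcal I$ be the ring of integer-valued polynomials in one variable. For $h\in\mathcal I$, let $h_W\colon W\to W$ act on $W_e$ as multiplication by $h(e)$. For a form $f$, we have $[h_W,f]=f\,h'_W$, where $h'(e)=h(e+\deg f)-h(e)$ has smaller degree than $h$. Thus $h_W$ is a differential operator. Postcomposition with these operators defines an action of $\mathcal I$ on $D(W)$ by $S$-linear maps of degree $0$, natural in $W$.

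Define $\Phi W$ to be the localization of $D(W)$ at the multiplicative set $\{h\in\mathcal I:h(0)=1\}$. Localization is exact and commutes with \v Cech and Koszul complexes. So $\Phi$ is exact, satisfies (1) and (3), and commutes with $H^q_\m$. It remains to show that $\Phi W=E\otimes_kW_0$ when $W$ is $\m$-torsion. In this case, the differential operators $S\to W$ are exactly the linear maps that kill a power of $\m$. Hence $D(W)=\bigoplus_eE\otimes_kW_e$, and $h$ acts on the summand indexed by $e$ as $h(e)$. For each $e\ne0$, some $h\in\mathcal I$ has $h(0)=1$ and $h(e)=0$: take $h(y)=\binom{|e|\pm y}{|e|}$ with the appropriate sign. So only the summand with $e=0$ survives.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:blocks}]
Write $\sigma=\{s_1>\dots>s_p\}$. Choose primes $\fp_j$ as in Lemma~\ref{lem:flag} and modules $B_j$ as in Lemma~\ref{lem:big}.

\emph{Step 1: modules with injective local cohomology.} Set $W_j=\Ext_S^{N-j}(B_j,S(-w))$. The other Ext modules vanish. Indeed, $B_j$ is killed by a regular sequence of length $N-j$. It is also bounded below, so it has a minimal free resolution, and this has length at most $N-j$. Thus $W_j[j]=\RHom(B_j,S(-w)[N])$, and the maps $B_j\to B_{j-1}$ give morphisms $W_{j-1}\to W_j[1]$ in the derived category.

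The cone of $E\simeq\cC(-w)[N]\to S(-w)[N]$ is built from finitely many modules, on each of which some variable is invertible. So this cone is killed by $\RG_\m\RHom(B_j,-)$. Also, $\RHom(B_j,E)=B_j^*$ is $\m$-torsion, as it lives in degrees $\le0$. Therefore $\RG_\m(W_j[j])\simeq B_j^*$, compatibly with the maps above.

Put $Y_j=\Phi W_j$ and $V=((B_0)_0)^*\neq0$. By Lemma~\ref{lem:Phi}, each $Y_j$ is supported on $V(\fa)$, we have
\[
\RG_\m(Y_j)\simeq(E\otimes_kV)[-j],
\]
and there are morphisms $Y_{j-1}\to Y_j[1]$ that induce isomorphisms on local cohomology.

\emph{Step 2: iterated syzygies.} Put $U=\sigma\cup F$ and $A_c=S/(x_v:v\in U,\ v<c)$. Let $L_0=S/(x_v:v\in U)$. For $1\le j\le p$, define $L_j$ by an exact sequence
\[
0\to L_j\to Q_j\to L_{j-1}\to0,
\]
where $Q_j$ is a minimal free cover of $L_{j-1}$ over $A_{s_j}$.

We claim that, for $c\le s_j$ (and for all $c$ if $j=0$), the space $\Tor_l^{A_c}(L_j,k)$ has a basis with one element of degree $d_J$ for each $J\subseteq U\cap[c,n]$ such that
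\begin{equation}\label{eq:J}
|J|=l+j\qquad\text{and}\qquad|J\cap[s_m,n]|\ge m\ \text{ for }1\le m\le j.
\end{equation}
For $j=0$, this comes from a Koszul complex. For $j>0$ and $c=s_j$, it follows by induction from $\Tor_l^{A_c}(L_j,k)=\Tor_{l+1}^{A_c}(L_{j-1},k)$. Passing to a smaller $c$ adjoins variables that act as zero on $L_j$. This tensors Tor with the exterior algebra on those variables, and the claim follows.

Now take $j=p$ and $c=0$. A set $J\subseteq U$ satisfying \eqref{eq:J} exists exactly when $0\le l\le|F|$, and every $(l+p)$-subset of $U$ containing $\sigma$ qualifies. Suppose that $J$ satisfies \eqref{eq:J} but does not contain $\sigma$, and let $m$ be least with $s_m\notin J$. Then $J$ contains some $v>s_m$ outside $\sigma$. Replacing $v$ by $s_m$ preserves \eqref{eq:J} and does not increase $d_J$. Hence $\Tor_l^S(L_p,k)$ is nonzero exactly for $0\le l\le|F|$, and its least degree is $d_\sigma+w_l(F)$.

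\emph{Step 3: extensions.} We construct modules $M_j$ supported on $V(\fa)$, with morphisms $M_j\to\RHom(L_j,Y_j)$ that induce isomorphisms on local cohomology. Since $L_j$ is finitely generated, $\RHom(L_j,-)$ commutes with $\RG_\m$. Since $\fp_jW_j=0$, Lemma~\ref{lem:Phi}(3) shows that $\RHom(L_0,Y_0)$ and the complexes $\RHom(Q_j,Y_j)$ are modules. They are supported on $V(\fa)$. Take $M_0=\Hom(L_0,Y_0)$.

For $j\ge1$, there is a triangle
\[
\Hom(Q_j,Y_j)\to\RHom(L_j,Y_j)\to\RHom(L_{j-1},Y_j)[1]\xrightarrow{\ \gamma\ }\Hom(Q_j,Y_j)[1].
\]
The composite
\[
\varphi\colon M_{j-1}\to\RHom(L_{j-1},Y_{j-1})\to\RHom(L_{j-1},Y_j)[1]
\]
induces an isomorphism on local cohomology. Let
\[
0\to\Hom(Q_j,Y_j)\to M_j\to M_{j-1}\to0
\]
be the extension classified by $\gamma\varphi$. The identity of $\Hom(Q_j,Y_j)$ and $\varphi$ extend to a map of triangles. By the five lemma, its middle term $M_j\to\RHom(L_j,Y_j)$ has the required property.

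We conclude that $\RG_\m(M_p)\simeq(L_p^*\otimes_kV)[-p]$. So $H^p_\m(M_p)$ is the only nonzero local cohomology module, and $a_p(M_p)=-d_\sigma$ by Step 2. By \eqref{eq:tor} and the self-duality of $K$,
\[
\Tor^S_l(M_p,k)_e\cong\bigl(\Tor^S_{N-p-l}(L_p,k)_{w-e}\bigr)^*\otimes_kV.
\]
Thus $\Tor^S_l(M_p,k)\ne0$ exactly when $l=i+s$ with $0\le s\le|F|$, and then
\[
t_{i+s}(M_p)=w-d_\sigma-w_{|F|-s}(F)=w-d_\sigma-d_F+w^s(F).
\]
The module $M=M_p(w-d_\sigma-d_F)$ is as desired.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Choose a face $\sigma$ attaining the maximum that defines $w^{p,i}_\Delta$. The module $M(\sigma,\overline\sigma)$ has $a_p=-d_\sigma$ and $t_i=w^i(\overline\sigma)$, and it has no other local cohomology.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Suppose $M$ exists. If $H^p_\m(M)\ne0$, then $p\le\dim S/\fa$ by Grothendieck vanishing, so $\Delta$ has a face with $p$ elements. The inequality in (1) is Lemma~\ref{lem:les} with $c=0$. For (2), apply Theorem~\ref{thm:tech} with $j=t_i$. Choose a set $J$ that contributes a nonzero term, let $\sigma\subseteq J$ be a face as in (i), and put $F=\overline J$. If $M$ is finitely generated, then (3) holds because a minimal free resolution has no gaps.

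Conversely, assume (1) and (2). For each finite $t_i$, take $M(\sigma,F)(-t_i)$, with $\sigma$ and $F$ as in (2). For each finite $a_p$, take $M(\sigma,\emptyset)(-a_p-w)$, with $\sigma$ a face of size $p$. By (1) and (2), no invariant of these modules exceeds its prescribed value. Each finite prescribed value is attained by one of them. So their direct sum has the required invariants.

Finally, suppose that $\fa$ is a monomial ideal and that (3) holds. Put $G=\overline{\sigma\cup F}$, so that $|G|=i$, and replace $M(\sigma,F)$ by
\[
\Bigl(S\big/\bigl((x_v:v\in F)+(x_v^\ell:v\in G)\bigr)\Bigr)(\ell d_G),\qquad\ell\gg0.
\]
This complete intersection is supported on $V(\fa)$, because $\fa\subseteq(x_v:v\notin\sigma)$. Its Koszul resolution shows that it has the invariants listed in Proposition~\ref{prop:blocks}, except that $t_0,\dots,t_{i-1}$ are now integers $\le-\ell$. By (3), these are below the prescribed values once $\ell$ is large.
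\end{proof}

\begin{example}
Let $M$ be a finitely generated Cohen--Macaulay module of codimension $c$. In condition (2) we must have $|\sigma|=N-c$, so $|F|=c-i$. Taking $s=1$ gives
\[
t_{i+1}(M)-t_i(M)\ge d_{c-i-1}\qquad\text{for }0\le i<c.
\]
Conversely, all integers $t_0,\dots,t_c$ that satisfy these inequalities come from such a module. To see this, take $\fa=0$, $a_{N-c}=t_c-w$, $\sigma=[c,n]$, and $F=\{0,\dots,c-i-1\}$. The bound \eqref{eq:BE} records only the sums $t_c-t_i\ge w_{c-i}$ of these inequalities.
\end{example}

\begin{remark}\label{rmk:small}
The module in Theorem~\ref{thm:main}(b) can be taken finitely generated when $\fa$ is monomial, by using $S/(x_v:v\notin\sigma)$. For arbitrary $\fa$, it can be taken finitely generated when $p\le1$, by using $k$ or the module $T'$ from the proof of Corollary~\ref{cor:trunc}, applied to $S/\fa$. For $p=\dim S/\fa$, a finitely generated example would be a maximal Cohen--Macaulay module over some $S/\fa^t$. Anghel \cite{anghel} has announced graded domains over $\mathbb C$ with no nonzero finitely generated graded maximal Cohen--Macaulay module, which would rule out $t=1$ in general. We do not know whether a larger $t$ always suffices.
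\end{remark}

\section{An application to Cox rings of toric varieties}\label{sec:toric}

Now let $S$ be the $\Cl(X)$-graded Cox ring of a simplicial projective toric variety $X$, with irrelevant ideal $B$. Let $I$ be a primitive collection, so that $P_I=(x_v:v\in I)$ is a minimal prime of $B$. As explained in \cite[\S4]{BE}, there is a homomorphism $\deg_I\colon\Cl(X)\to\Z$ that is positive on the variables in $I$ and nonpositive on the others. Let $w^s_I$ be the largest value of $\deg_I(x_J)$ for $J\subseteq I$ with $|J|\le s$.

\begin{thm}\label{thm:toric}
Let $M$ be a $\Cl(X)$-graded module supported on $V(\fa)$, and let $\Delta$ be the initial complex of $\fa$ for any monomial order.
\begin{enumerate}
\item[(a)] For every homogeneous ideal $\fb\subseteq P_I$, such as $B$ or $P_I$, we have
\[
\beta_{i,\alpha}(M)\le\sum_J\dim_kH_\fb^{|J|-i}(M)_{\alpha-\deg x_J}.
\]
Here $J$ runs over the sets containing a face $\sigma\in\Delta$ with $\sigma\subseteq I$ and $|\sigma|=|J|-i$.
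\item[(b)] Suppose that $H^0_B(M)=0$, and that $H^p_{P_I}(M)_\alpha=0$ whenever $p>0$ and $\deg_I\alpha\ge-w_I^{p-1}$. If $\beta_{i,\alpha}(M)\ne0$, then $\deg_I\alpha<\deg_I(x_J)$ for some set $J$ of size $i+1$ such that $J\cap I$ contains a vertex of $\Delta$.
\end{enumerate}
\end{thm}

Part (a) refines the estimate of \cite[\S3.1]{BC}, in which all sets $J$ appear. Part (b) has the hypotheses of \cite[Theorem 4.3]{BE}. It implies the conclusion $\deg_I\alpha<w^{i+1}_I$ of that theorem, because $\deg_I(x_J)\le w_I^{i+1}$.

\begin{proof}
The graded pieces of $S$ are finite dimensional, since $X$ is projective. The module $H^{|I|}_{P_I}(S)$ has a basis of monomials $x^u$ with $u_v<0$ for $v\in I$ and $u_v\ge0$ otherwise. Every term of $\deg_I(x^u)=\sum_vu_v\deg_I(x_v)$ is nonpositive. So a fixed degree allows only finitely many choices of $(u_v)_{v\in I}$, and for each of them the rest of the monomial lies in a fixed graded piece of $S$. Thus Proposition~\ref{prop:key} applies.

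The map $\RG_{P_I}\to\mathrm{id}$ factors through $\RG_\fb$. Hence $H^{-i}_\fb(M\otimes K_\cF)\to\Tor_i^S(M,k)$ is onto. Filtering $K_\cF$ by its basis elements proves (a).

For (b), take $\fb=P_I$. Choose $J$ and $\sigma$ that contribute a nonzero term in (a), and put $p=|\sigma|$. Since $H^0_{P_I}(M)\subseteq H^0_B(M)=0$, we have $p\ge1$. Therefore $\deg_I\alpha<\deg_I(x_J)-w_I^{p-1}$. Removing all but one element of $\sigma$ from $J$ lowers $\deg_I(x_J)$ by at most $w^{p-1}_I$, and it leaves a set of the required kind.
\end{proof}

\begin{example}
The Cox ring of the Hirzebruch surface of type $3$ has variables of degrees $(1,0)$, $(-3,1)$, $(1,0)$, $(0,1)$. For $I=\{0,2\}$, the map $\deg_I$ is the first coordinate. Let $M$ satisfy the hypotheses of Theorem~\ref{thm:toric}(b), and suppose $\beta_{3,\alpha}(M)\ne0$. Then \cite[Theorem 4.3]{BE} gives $\alpha_1\le1$, while Theorem~\ref{thm:toric}(b) gives $\alpha_1\le-2$, even with no information about the support.
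\end{example}

\end{document}
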